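# Limit laws, strong laws and the missing mass in the infinite occupancy scheme with arbitrary frequencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balls fall independently into infinitely many boxes with fixed positive frequencies. We determine the exact range of validity of the basic limit theorems for this scheme, with no regularity assumption. A linear combination of the number of occupied boxes and finitely many small counts has a nondegenerate limit law, under some normalization, if and only if the frequencies satisfy one explicit condition, and the limit is then normal. This supplies the criterion for divergence of the variance left open by Bogachev, Gnedin and Yakubovich. Their case of convergent variance proves to be the only one in the whole class. We also characterize the strong law for small counts, disproving a conjecture of Gnedin, Hansen and Pitman. Finally, we give necessary and sufficient conditions for weak and strong consistency, in relative error, of the Good–Turing estimator of the missing mass. Where it fails, every estimator fails for some distribution obtained by duplicating boxes.

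## 1. Introduction

How many different values appear in a large sample from a discrete distribution? How many appear only once or twice, and how much probability is carried by those not yet seen? These questions arise in species sampling, linguistics and the analysis of algorithms, and they are the subject of the infinite occupancy scheme; see [9] for a survey.

Balls are thrown independently, each landing in box $j$ with probability $p_j$, where $p_1\ge p_2\ge\dots>0$ and $\sum_j p_j=1$. Let $X_{n,j}$ be the content of box $j$ after $n$ throws. The number of occupied boxes, the small counts and the missing mass are
$$K_n=\#\{j:X_{n,j}>0\},\qquad K_{n,r}=\#\{j:X_{n,j}=r\},\qquad M_n=\sum_j p_j\mathbf 1\{X_{n,j}=0\}.$$
For $r\ge1$ we write $\Phi_{n,r}=\mathbb E K_{n,r}$ and
$$\Phi_r(t)=\sum_j \frac{(tp_j)^r}{r!}\,e^{-tp_j}.$$

Karlin [15] developed the limit theory for regularly varying frequencies. For arbitrary frequencies, Bogachev, Gnedin and Yakubovich [5] characterized boundedness of $\operatorname{Var}K_n$, and proved that $\operatorname{Var}K_n$ has a finite limit if and only if
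$$p_{j+k}/p_j\to 1/2\quad(j\to\infty)\qquad\text{for some integer }k\ge1,\tag{1.1}$$
the limit being $k$. The principal case is $\operatorname{Var}K_n\to\infty$, in which $K_n$ is asymptotically normal [8, 13]. Here they found sufficient conditions, showed that these are not necessary, and noted that no criterion was available. Barbour and Gnedin [2] reached the same point for the small counts.

### 1.1. Main result: existence of a limit law

Call $S_n=\sum_j f(X_{n,j})$ a *finite statistic* if $f:\{0,1,\dots\}\to\mathbb R$ vanishes at $0$, is eventually constant, and is not identically zero. These are the nontrivial linear combinations of $K_n$ and finitely many small counts. The *order* of $S_n$ is the least $r$ with $f(r)\ne0$. Thus $K_n$ has order $1$ and $K_{n,r}$ has order $r$. Put
$$\gamma_{j,r}:=\Big(\sum_{l>j}p_l^{\,r}\Big)^{1/r}\max_{1\le i\le j}\frac{\log(j-i+2)}{p_i}.\tag{1.2}$$

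**Theorem 1.1.** *For a finite statistic of order $r$, the following are equivalent.*

(i) *For some $a_n$ and $b_n>0$, $(S_n-a_n)/b_n$ converges in distribution to a nondegenerate limit.*

(ii) *$(S_n-\mathbb ES_n)/\sqrt{\operatorname{Var}S_n}$ converges in distribution to the standard normal law.*

(iii) *$\operatorname{Var}S_n\to\infty$.*

(iv) *$\gamma_{j,r}\to\infty$ as $j\to\infty$.*

*For $r=1$ they are also equivalent to:*

(v) *The probability that the occupied boxes are exactly $1,\dots,K_n$ tends to $0$.*

The implication (iii)⇒(ii) is known for $K_n$ and $K_{n,r}$ [8, 13, 2]. The new content is the criteria (iv) and (v), and the fact that no normalization produces a limit when they fail.

Retaining only $i=j$ in (1.2) gives the sufficient condition $p_j^{-r}\sum_{l>j}p_l^r\to\infty$ of [5, Theorem 1.3] and [2, Lemma 4.2]. The full maximum is of the order of the time needed to hit each of the first $j$ boxes. So for $r=1$, condition (iv) says that many balls land beyond box $j$ during that time.

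It was observed in [5] that the variance diverges whenever ties for the last occupied box become unlikely, a property characterized in [3]. Condition (v) is a property of the sample that is exactly equivalent to divergence. For other questions about gap-free samples, see [12].

### 1.2. Converging variance

For geometric frequencies, the moments of small counts show periodic fluctuations [17], while those of $\operatorname{Var}K_n$ cancel under (1.1). No other cancellation of this kind occurs, however the frequencies are chosen.

**Theorem 1.2.** *The variance of a finite statistic $S_n$ has a finite limit if and only if $S_n$ is a constant multiple of $K_n$ and (1.1) holds.*

In particular, $\operatorname{Var}K_{n,r}$ never has a finite limit. The case $S_n=K_n$ is the main theorem of [5], and we use it as such.

### 1.3. The strong law for small counts

The relation $K_n/\mathbb EK_n\to1$ holds almost surely for all frequencies [15]. For $K_{n,r}$, the strong law and the law of the iterated logarithm are known under regular variation and related assumptions [15, 6, 14]. Gnedin, Hansen and Pitman [9, §4] conjectured that $\Phi_r(t)\to\infty$ is enough for the strong law.

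**Theorem 1.3.** *Let $r\ge1$. Then $K_{n,r}/\Phi_{n,r}\to1$ almost surely if and only if*
$$\int_1^\infty e^{-\varepsilon\Phi_r(t)}\,\frac{dt}{t}<\infty\qquad\text{for every }\varepsilon>0.\tag{1.3}$$

The conjecture is therefore false, even for very smooth frequencies (Example 5.1).

### 1.4. The missing mass

An *estimator* $\widehat M_n$ is a function of the labels of the boxes hit by the first $n$ balls. It is *consistent* for a distribution if $\widehat M_n/M_n\to1$ in probability, and *strongly consistent* if this holds almost surely.

The Good–Turing estimator is $K_{n,1}/n$ [10]. Sufficient conditions for its consistency are given in [19, 4, 11]. Mossel and Ohannessian [18] proved that no estimator is consistent for all distributions (see also [1]), and asked for a characterization of the families on which consistent estimation is possible.

Let $\mathcal D(p)$ be the set of distributions obtained from $p=(p_j)$ by duplicating some of the boxes. That is, box $j$ gets frequency $p_j/Z$ and its twin $j^*$ gets frequency $\xi_jp_j/Z$, where $\xi_j\in\{0,1\}$ and $Z=\sum_j(1+\xi_j)p_j$. Put
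$$L(t):=\frac{\Phi_1(t)^2}{2\Phi_2(t)},$$
and define $\tau_k$ by $\sum_jp_je^{-\tau_kp_j}=2^{-k}$. Roughly, $L$ measures the number of boxes discovered while the missing mass halves.

**Theorem 1.4.** *The following are equivalent.*

(i) *The Good–Turing estimator is consistent for $p$.*

(ii) *It is consistent for every $q\in\mathcal D(p)$.*

(iii) *Some estimator is consistent for every $q\in\mathcal D(p)$.*

(iv) *$L(t)\to\infty$ as $t\to\infty$.*

*The same equivalences hold for strong consistency, with* (iv) *replaced by*
$$\sum_k e^{-\varepsilon L(\tau_k)}<\infty\qquad\text{for every }\varepsilon>0.\tag{1.4}$$

The sufficiency of (iv) for (i) is a second moment computation, as in [4, 11]. The converse statements and the strong criterion are new. The estimator in (iii) is allowed to depend on $p$. The theorem answers the question of [18] for all families closed under duplication.

**Corollary 1.5.** *Let $\mathcal P$ be a family of distributions with infinite support, closed under relabelling and duplication of boxes. Some estimator is (strongly) consistent on $\mathcal P$ if and only if the Good–Turing estimator is. This happens if and only if every member of $\mathcal P$ satisfies* (iv) *(respectively, (1.4)).*

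The preprint version of [18, §3.2] states that $\Phi_{n,1}\to\infty$ alone makes the Good–Turing estimator consistent, dropping an additional hypothesis of [4, Corollary 5.3]. Example 6.1 shows that it does not. In fact, no estimator is consistent on that family.

### 1.5. Outline

Section 2 collects the tools of poissonization. Section 3 proves the criteria for divergence of the variance. Section 4 treats bounded variance and completes the proofs of Theorems 1.1 and 1.2. Theorems 1.3 and 1.4 are proved in Sections 5 and 6. The letters $c,C$ denote positive constants, which may depend on $f$ and $p$.

## 2. Poissonization and moment estimates

### 2.1. The poissonized scheme

Throw the balls at the jump times of an independent unit Poisson process $N(t)$. Then the $X_j(t):=X_{N(t),j}$ are independent Poisson processes with rates $p_j$. We write $S(t)$, $K_r(t)$, $M(t)$ for the corresponding statistics, and $\mathcal F_t$ for the history up to time $t$. Note that $\mathbb EK_r(t)=\Phi_r(t)$.

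For a finite statistic of order $r$, let $f_\infty$ be the eventual value of $f$, and let $d$ be the largest $k$ with $f(k)\ne f_\infty$. Then $r\le d+1$, and $d=0$ exactly when $S_n=f_\infty K_n$. If $\Pi_x$ is a Poisson variable with mean $x$ and $g(x):=\operatorname{Var}f(\Pi_x)$, then
$$\sigma^2(t):=\operatorname{Var}S(t)=\sum_jg(tp_j).$$
With $h=f-f_\infty$ we have
$$g(x)=e^{-x}\sum_{k\le d}h(k)^2\frac{x^k}{k!}-e^{-2x}\Big(\sum_{k\le d}h(k)\frac{x^k}{k!}\Big)^2.\tag{2.1}$$
The function $g$ is continuous and positive on $(0,\infty)$, and $g(x)\sim f(r)^2x^r/r!$ as $x\to0$. Hence
$$g(x)\asymp x^r\quad(0<x\le1),\qquad g(x)\asymp x^de^{-x}\quad(x\ge1).\tag{2.2}$$

### 2.2. Depoissonization

The first lemma is essentially [2, Lemma 2.1].

**Lemma 2.1.** *For fixed $d$, the total variation distance between the laws of $(\min\{X_{n,j},d+1\})_{j\ge1}$ and $(\min\{X_j(n),d+1\})_{j\ge1}$ tends to $0$.*

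*Proof.* Fix $J$ and let $\pi=\sum_{j>J}p_j$. In both models the first $J$ coordinates equal $d+1$ with probability tending to one. The number of balls in the other boxes is binomial $(n,\pi)$ in one model and Poisson $(n\pi)$ in the other, and these laws are at distance at most $\pi$. Given that number, the allocation has the same law in both models. Let $J\to\infty$. ∎

**Lemma 2.2.** *Both $\mathbb ES_n-\mathbb ES(n)$ and $\sqrt{\operatorname{Var}S_n}-\sigma(n)$ are $o(1+\sigma(n))$.*

*Proof.* The statistic $S_n$ is a linear combination of the counts $Y_k=\#\{j:X_{n,j}\ge k\}$ with $r\le k\le d+1$. Let $x=np_j$ and $\pi=\mathbb P\{X_{n,j}\ge k\}$. Then $\pi\le x^r$, and $1-\pi\le Cx^de^{-x}$ if $x\ge1$. By (2.2), $\pi(1-\pi)\le Cg(x)$.

The indicators making up $Y_k$ are negatively associated [7], so
$$\mathbb Ee^{\lambda(Y_k-\mathbb EY_k)}\le e^{C\lambda^2\sigma^2(n)}\qquad(|\lambda|\le1).$$
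Put $s_n=1+\sigma(n)$ and take $\lambda=\pm1/s_n$. We see that $(S_n-\mathbb ES_n)/s_n$ has bounded moments of every order. By independence, so does $(S(n)-\mathbb ES(n))/s_n$.

By Lemma 2.1, copies of $S_n$ and $S(n)$ can be coupled to agree with probability tending to one. It follows first that $(\mathbb ES_n-\mathbb ES(n))/s_n$ is bounded, and then that $(S_n-S(n))/s_n\to0$ in $L^2$. Both assertions follow. ∎

**Lemma 2.3.** *As $n\to\infty$, uniformly in $|t-n|\le n^{2/3}$, we have $\Phi_{n,r}=(1+o(1))\Phi_r(t)+o(1)$.*

*Proof.* For large $n$, the boxes with $p_j>n^{-5/6}$ contribute at most $(2n)^r\exp(-n^{1/6}/2)$ to either mean. For the other boxes, $np_j^2\to0$ and $|t-n|p_j\to0$ uniformly. Hence $\binom nrp_j^r(1-p_j)^{n-r}\sim(tp_j)^re^{-tp_j}/r!$ uniformly. ∎

### 2.3. Auxiliary estimates

Let $Y$ be a sum of independent indicators. If $\mathbb EY\le\mu$, Bernstein's inequality gives
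$$\mathbb P\{|Y-\mathbb EY|>\delta\mu\}\le2e^{-\delta^2\mu/3}\qquad(0<\delta\le1).\tag{2.3}$$
If each indicator has mean at most $1/2$, then
$$\mathbb P\{Y=0\}\ge e^{-2\mathbb EY}.\tag{2.4}$$
This applies to $K_r(t)$, since $\mathbb P\{\Pi_x=k\}\le1/e$ for $k\ge1$.

**Lemma 2.4.** *Let $(\mathcal G_k)$ be a filtration, and let $E_k\in\mathcal G_{k+1}$ be events of which almost surely only finitely many occur. Suppose that $a_k\ge0$ and that, for all large $k$, the event $B_k=\{\mathbb P(E_k\mid\mathcal G_k)\ge a_k\}$ has probability at least $1/2$. Then $\sum_ka_k<\infty$.*

*Proof.* By Lévy's extension of the Borel–Cantelli lemma, $\sum_ka_k\mathbf 1_{B_k}<\infty$ almost surely. So this sum is bounded on some event $D$ with $\mathbb P(D)\ge3/4$. Take the expectation over $D$, and use $\mathbb P(B_k\cap D)\ge1/4$. ∎

## 3. Convergence to infinity

**Lemma 3.1.** *We have $\sigma(n)\to\infty$ if and only if $\gamma_{j,r}\to\infty$.*

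*Proof.* Write $\gamma_{j,r}=R_jT_j$, where $T_j$ is the maximum in (1.2). Note that $T_j\to\infty$.

Suppose that $R_jT_j\le A$ for infinitely many $j$, and take $n=\lceil4T_j\rceil$. Then $np_i\ge4\log(j-i+2)$ for $i\le j$. By (2.2), $g(x)\le Ce^{-x/2}$ and $g(x)\le Cx^r$ for all $x>0$. Hence, for large $j$,
$$\sigma^2(n)\le C\sum_{i\le j}(j-i+2)^{-2}+C(nR_j)^r\le C+C(5A)^r.$$

Conversely, suppose that $\sigma^2(n)\le A$ for infinitely many $n$, and take $j=\#\{i:np_i>1\}$, which tends to infinity with $n$. By (2.2), the boxes beyond $j$ give $(nR_j)^r\le CA$. For $i\le j$, the boxes $i,\dots,j$ give $(j-i+1)e^{-np_i}\le CA$. Since $np_i>1$,
$$\log(j-i+2)\le\log(2CA)+np_i\le A'np_i$$
with a constant $A'$. Thus $T_j\le A'n$, and $R_jT_j$ is bounded along these $j$. ∎

**Lemma 3.2.** *Let $j=\#\{i:np_i>1\}$. The event*
$$\{X_i(n)>d\text{ for all }i\le j,\ \ X_i(n)<r\text{ for all }i>j\},$$
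*on which $S(n)=jf_\infty$, has probability at least $e^{-C\sigma^2(n)}$.*

*Proof.* The probability is a product $\prod_i(1-\varepsilon_i)$. Here $\varepsilon_i\le Cg(np_i)$ by (2.2), and $\varepsilon_i\le\max\{\mathbb P(\Pi_1\le d),\mathbb P(\Pi_1\ge1)\}<1$. ∎

*Proof of Theorem 1.1, except for* (i)⇒(iii). By Lemmas 2.2 and 3.1, both (iii) and (iv) are equivalent to $\sigma(n)\to\infty$. In that case $S(n)$, a sum of independent uniformly bounded variables, is asymptotically normal by Lindeberg's theorem. Lemmas 2.1 and 2.2 then give (ii), which implies (i).

To treat (v) we may take $S_n=K_n$, since (iv) depends only on the order. By Lemma 2.1 we may work in the poissonized model. If $\liminf\sigma(n)<\infty$, then (v) fails by Lemma 3.2 with $r=1$ and $d=0$. If $\sigma(n)\to\infty$, then $\sum_j(-1)^j\mathbf 1\{X_j(n)>0\}$ has variance $\sigma^2(n)$ and is asymptotically normal. So it lies in $\{-1,0\}$ with probability tending to zero. It does lie there whenever the sample has no gaps, which proves (v). ∎

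## 4. Bounded variance

### 4.1. The limiting configuration

Assume that $\sup_n\sigma(n)<\infty$. By (2.2), the number of $j$ with $1\le2^kp_j\le2$ is bounded in $k$. So every unit interval contains at most $C$ of the points $\log p_j$.

Let $n_k=\lceil1/p_k\rceil$. Along a subsequence, which we fix, the measures $\sum_j\delta_{\log(n_kp_j)}$ converge vaguely to a counting measure $\mu=\sum_i\delta_{u_i}$. It has boundedly many points in each unit interval, and $\mu\{0\}\ge1$.

The function $G(u):=g(e^u)$ satisfies $G(u)\le Ce^{-|u|}$. Hence, for each real $s$,
$$\sigma^2(\lfloor e^sn_k\rfloor)\longrightarrow w(s):=\sum_iG(u_i+s),\tag{4.1}$$
and $w$ is continuous and positive.

Constancy of $w$ means that translates of $G$ tile the line. As in the theory of such tilings [16], the obstruction comes from the zeros of the Fourier transform.

**Lemma 4.1.** *If $w$ is constant, then $d=0$.*

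*Proof.* Suppose $d\ge1$. The transform $\widehat G(\xi)=\int e^{i\xi u}G(u)\,du$ is smooth. By (2.1), for $\operatorname{Re}z>0$,
$$\int_0^\infty g(x)x^{z-1}\,dx=\Gamma(z)\big(P(z)-2^{-z}Q(z)\big),$$
where $P$ and $Q$ are polynomials of exact degrees $d$ and $2d$. By continuity this also holds for $z=i\xi\ne0$, where the left side is $\widehat G(\xi)$. Since $2d>d$ and $|2^{-i\xi}|=1$, there is $\xi_0\ge1$ such that $\widehat G(\xi)\ne0$ for $\xi\ge\xi_0$.

Choose a Schwartz function $\chi$ with $\chi(0)=1$ whose Fourier transform is supported in $[1,2]$. For $\lambda>\xi_0$, the transform of $\chi_\lambda(u)=\chi(\lambda u)$ is supported in $[\lambda,2\lambda]$. So $\widehat\psi=\widehat{\chi_\lambda}/\widehat G$ defines a Schwartz function $\psi$ with $G*\psi=\chi_\lambda$ and $\int\psi=0$. Therefore
$$\sum_i\chi(\lambda u_i)=\int\psi(s)\,w(-s)\,ds=0.$$
As $\lambda\to\infty$, the left side tends to $\mu\{0\}\ge1$ by dominated convergence. This is a contradiction. ∎

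### 4.2. Proof of Theorem 1.2

If $\operatorname{Var}S_n\to v<\infty$, then $\sigma^2(n)\to v$ by Lemma 2.2. By (4.1), $w\equiv v$, so $S_n=f_\infty K_n$ by Lemma 4.1. For $K_n$ the assertion is [5, Theorem 1.1]. ∎

*Remark.* Eventual constancy of $f$ cannot be weakened to convergence. For $f(k)=1-z^k$ with $0<z<1$, we have $g(x)=e^{-(1-z^2)x}-e^{-2(1-z)x}$. For geometric frequencies of ratio $(1+z)/2$, the series for $\sigma^2(t)$ telescopes and tends to $1$.

### 4.3. End of the proof of Theorem 1.1

Assume (i). By Lemma 2.1, $(S(n)-a_n)/b_n$ converges in distribution to a nondegenerate variable $Y$. Suppose, contrary to (iii), that $\liminf\sigma(n)<\infty$.

*Case 1: $\sigma(n)$ is unbounded.* Along a subsequence with $\sigma(n)\to\infty$, Lindeberg's theorem and the convergence of types theorem show that $Y$ is normal. The distribution functions then converge uniformly along the whole sequence, so the largest atom of $S(n)$ tends to $0$. This contradicts Lemma 3.2.

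*Case 2: $\sigma(n)$ is bounded.* Use the notation of Section 4.1, and choose $a$ with $\mu\{a\}=0$. Fix $s$, put $n=\lfloor e^sn_k\rfloor$, and consider
$$\sum_j\Big(f(X_j(n))-f_\infty\mathbf 1\{\log(n_kp_j)>a\}\Big),$$
which differs from $S(n)$ by a constant. A term with $\log(n_kp_j)=u$ is nonzero with probability at most $C_se^{-|u|}$. So the sum converges in distribution to
$$Z_s=\sum_i\Big(f\big(\Pi^{(i)}\big)-f_\infty\mathbf 1\{u_i>a\}\Big),$$
where the $\Pi^{(i)}$ are independent Poisson variables with means $e^{u_i+s}$.

Almost surely only finitely many terms of $Z_s$ are nonzero. Hence $Z_s$ takes values in the countable additive group $\Lambda$ generated by the values of $f$. Its variance is $w(s)>0$, and its mean is continuous in $s$.

By convergence of types, each $Z_s$ has the type of $Y$. So the law of $(Z_s-\mathbb EZ_s)/\sqrt{w(s)}$ does not depend on $s$. Let $y_1\ne y_2$ be two of its atoms. The functions
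$$s\mapsto\mathbb EZ_s+y_l\sqrt{w(s)}\qquad(l=1,2)$$
are continuous and take values in $\Lambda$, so they are constant. Thus both $w(s)$ and $\mathbb EZ_s$ are constant, and $d=0$ by Lemma 4.1. But for $d=0$,
$$\mathbb EZ_s=f_\infty\sum_i\big(1-\exp(-e^{u_i+s})-\mathbf 1\{u_i>a\}\big)$$
is strictly monotone in $s$. This contradiction completes the proof. ∎

## 5. The strong law for small counts

### 5.1. Reductions

Since $t^{-r}\Phi_r(t)$ decreases,
$$2^{-r}\Phi_r(2^{k+1})\le\Phi_r(t)\le2^r\Phi_r(2^k)\qquad(2^k\le t\le2^{k+1}).$$
So (1.3) implies $\Phi_r(t)\to\infty$, and it is equivalent to
$$\sum_ke^{-\varepsilon\Phi_r(2^k)}<\infty\qquad\text{for every }\varepsilon>0.\tag{5.1}$$

The strong law for $K_{n,r}$ is equivalent to
$$K_r(t)/\Phi_r(t)\to1\quad\text{almost surely}.\tag{5.2}$$
Indeed, the counts are integers, so either law forces the corresponding mean to have lower limit at least $1$. Lemma 2.3 then gives $\Phi_{N(t),r}\sim\Phi_r(t)$ almost surely, and $N(t)$ passes through every positive integer.

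### 5.2. Sufficiency

Assume (1.3). The function $\Phi_r$ may fall very steeply, so we measure time by
$$H(t):=\log\big(t^{2r}/\Phi_r(t)\big).$$
From $t\Phi_r'=r\Phi_r-(r+1)\Phi_{r+1}$ we obtain
$$\Phi_r(t)H'(t)=\frac{r\Phi_r(t)+(r+1)\Phi_{r+1}(t)}{t}.\tag{5.3}$$
In particular, $H'\ge r/t$ and $|(\log\Phi_r)'|\le H'$. The right side of (5.3) is the mean rate at which boxes enter or leave the state of holding exactly $r$ balls.

Fix $0<\delta<1/2$. Define $t_i$ by $H(t_i)=H(1)+i\delta$, and let $\phi_i=\Phi_r(t_i)$. On $[t_i,t_{i+1}]$ we have $e^{-\delta}\phi_i\le\Phi_r\le e^\delta\phi_i$. The number of boxes entering or leaving state $r$ during this interval is a sum of independent indicators. By (5.3), its mean is at most $2\delta\phi_i$.

Apply (2.3), with $\mu=\phi_i$, to this number and to $K_r(t_i)$. We get
$$\mathbb P\Big\{\sup_{t_i\le t\le t_{i+1}}|K_r(t)-\phi_i|>4\delta\phi_i\Big\}\le4e^{-\delta^2\phi_i/3}.$$
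With $\varepsilon=\delta^2/6$,
$$\delta\sum_{i<I}e^{-\delta^2\phi_i/3}\le\int_1^{t_I}e^{-\varepsilon\Phi_r}\,dH=2r\int_1^{t_I}e^{-\varepsilon\Phi_r(t)}\frac{dt}t-\int_{\Phi_r(1)}^{\Phi_r(t_I)}e^{-\varepsilon y}\frac{dy}y.$$
The right side is bounded in $I$, by (1.3) and because $\Phi_r(t_I)\to\infty$. Since $\delta$ is arbitrary, the Borel–Cantelli lemma gives (5.2).

### 5.3. Necessity

Assume (5.2). By (2.4), $\Phi_r(t)\to\infty$. Fix $0<\delta<1/2$, and put $t=2^k$, $s=(1-\delta)t$ and $\mathcal G_k=\mathcal F_s$.

Write $K_r(t)=A+B$, where $A$ counts the boxes with $X_j(s)=X_j(t)=r$, and $B$ counts those with $X_j(s)<X_j(t)=r$. Then
$$\mathbb EA=(1-\delta)^r\Phi_r(t),\qquad\mathbb EB\le r\delta\,\Phi_r(t).$$
Given $\mathcal G_k$, the variables $A$ and $B$ involve disjoint sets of boxes and are independent.

By Markov's inequality and the conditional form of (2.4), with probability at least $3/4$,
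$$\mathbb P(B=0\mid\mathcal G_k)\ge e^{-8r\delta\Phi_r(t)}.$$
By Chebyshev's inequality, $\mathbb P\{A>(1-\delta/2)\Phi_r(t)\}\to0$. So with probability tending to one,
$$\mathbb P\big(A\le(1-\delta/2)\Phi_r(t)\mid\mathcal G_k\big)\ge1/2.$$
Lemma 2.4 therefore applies with
$$E_k=\{K_r(2^k)\le(1-\delta/2)\Phi_r(2^k)\},\qquad a_k=\tfrac12e^{-8r\delta\Phi_r(2^k)}.$$
This gives (5.1), and Theorem 1.3 is proved. ∎

**Example 5.1.** Let $p_j=c\exp(-j/\log^\beta j)$ for large $j$, with $\beta>0$. The number of frequencies in $(x/2,x]$ is of order $(\log\log(1/x))^\beta$ as $x\to0$. Hence $\Phi_r(t)\asymp(\log\log t)^\beta$ for every $r$.

All these means diverge, and every finite statistic is asymptotically normal. Yet the strong law for $K_{n,r}$ holds only if $\beta>1$, and then it holds for every $r$. Also $L(\tau_k)\asymp\log^\beta k$. By Theorem 1.4, the Good–Turing estimator is consistent for all $\beta>0$, and strongly consistent exactly when $\beta>1$.

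## 6. The missing mass

In Theorem 1.4, condition (ii) clearly implies (i) and (iii). We prove (iv)⇒(ii), (i)⇒(iv) and (iii)⇒(iv), each in the weak and the strong form.

### 6.1. The mean missing mass

Let $m(t):=\mathbb EM(t)=\sum_jp_je^{-tp_j}$. Then
$$\Phi_1(t)=tm(t),\qquad L=\frac{m^2}{-m'}=\frac1{(1/m)'},\qquad\operatorname{Var}M(t)\le-m'(t)=\frac{m(t)^2}{L(t)}.\tag{6.1}$$
The function $m$ is log-convex, so $u:=-m/m'=L/m$ is nondecreasing. Consequently
$$u(s)\log\frac{m(s)}{m(t)}\le t-s\le u(t)\log\frac{m(s)}{m(t)}\qquad(s<t).\tag{6.2}$$
Writing $L_k=L(\tau_k)$, we also have
$$\tfrac12L_k\le L(t)\le2L_{k+1}\qquad(\tau_k\le t\le\tau_{k+1}).\tag{6.3}$$
In particular, (1.4) implies $L(t)\to\infty$.

### 6.2. Sufficiency

Both criteria pass from $p$ to any $q\in\mathcal D(p)$. Indeed, if $m_q$ and $L_q$ are the functions attached to $q$, then
$$\tfrac12m(t)\le m_q(Zt)\le2m(t),\qquad L_q(Zt)\ge\tfrac12L(t).$$
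So $m_q(Zt)=2^{-k}$ forces $t\in[\tau_{k-1},\tau_{k+1}]$, and then $L_q(Zt)\ge L_{k-1}/8$ by (6.3). It therefore suffices to prove consistency for $p$ itself.

*Weak form.* Let $L\to\infty$. By (6.1), $M(t)/m(t)\to1$ in probability. Also $(1/m)'\to0$, so $\Phi_1(t)=tm(t)\to\infty$, and $K_1(t)/\Phi_1(t)\to1$ in probability. Thus $K_1(n)/(nM(n))\to1$ in probability, and Lemma 2.1 with $d=1$ gives consistency.

*Strong form.* Assume (1.4). For $\theta\le t$, independence gives the following bound (compare [4, §3.2]):
$$\log\mathbb Ee^{\theta M(t)}\le\sum_je^{-tp_j}(e^{\theta p_j}-1)=\int_{t-\theta}^tm(y)\,dy.\tag{6.4}$$
Fix $\delta>0$ and define $s_i$ by $m(s_i)=e^{-i\delta}$. By (6.2), the step $\lambda=s_i-s_{i-1}$ satisfies
$$\delta u(s_{i-1})\le\lambda\le s_{i+1}-s_i.$$
For $t=s_i$ and $\theta=\pm\lambda$, the right side of (6.4) is thus at most $\pm\lambda e^{\pm\delta}m(s_i)$. Markov's inequality yields
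$$\mathbb P\Big\{\Big|\log\frac{M(s_i)}{m(s_i)}\Big|>2\delta\Big\}\le2e^{-c_\delta L(s_{i-1})}$$
with $c_\delta>0$. Each interval $[\tau_k,\tau_{k+1}]$ contains at most $1+1/\delta$ of the points $s_i$. So these bounds are summable, by (6.3) and (1.4). Since $M$ and $m$ are monotone and $\delta$ is arbitrary, $M(t)/m(t)\to1$ almost surely.

Next, on $[\tau_{k+1},\tau_{k+2}]$ we have $\Phi_1(t)\ge2^{-k-2}t$. By (6.2), $2^{-k-2}\tau_{k+1}\ge\frac14L_k\log2\ge L_k/6$. Therefore
$$\int_{\tau_{k+1}}^{\tau_{k+2}}e^{-\varepsilon\Phi_1(t)}\frac{dt}t\le\int_{L_k/6}^\infty e^{-\varepsilon y}\frac{dy}y=O\big(e^{-\varepsilon L_k/6}\big).$$
So (1.3) holds with $r=1$, and hence so does (5.2). We conclude that $K_1(t)/(tM(t))\to1$ almost surely. As $N(t)\sim t$, this is strong consistency.

### 6.3. Necessity for the Good–Turing estimator

*Weak form.* Assume (i). Conditioning on $N(t)$ shows that $K_1(t)/(tM(t))\to1$ in probability. By (2.4), $\Phi_1(t)\to\infty$. Hence $K_1(t)/\Phi_1(t)\to1$, and so $M(t)/m(t)\to1$, in probability.

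Let $t=s+1/m(s)$ and $s\to\infty$. Given $\mathcal F_s$, the probability that no new box is hit during $(s,t]$ is $e^{-M(s)/m(s)}$, which tends to $1/e$ in probability. On this event $M(t)=M(s)$. It follows that $m(t)/m(s)\to1$. By (6.2),
$$L(t)\ge\frac{m(t)/m(s)}{\log(m(s)/m(t))}\longrightarrow\infty.$$
Every large $t$ arises in this way, so (iv) holds.

*Strong form.* Now suppose that $K_1(t)/(tM(t))\to1$ almost surely. The conclusions just obtained remain available. Fix $0<\delta<1/2$, put $t=\tau_k$, define $s$ by $m(s)=e^\delta m(t)$, and let $\mathcal G_k=\mathcal F_s$. Then $s>\tau_{k-1}$, and $t-s\le\delta u(t)$ by (6.2).

Let $A$ count the boxes with $X_j(s)=X_j(t)=1$, so that $\operatorname{Var}A\le\mathbb EA=sm(t)\le\Phi_1(t)$. With probability tending to one,
$$e^{\delta/2}m(t)\le M(s)\le2m(t)\qquad\text{and}\qquad\mathbb P\big(A\le e^{\delta/4}\Phi_1(t)\mid\mathcal G_k\big)\ge\tfrac12.$$
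Suppose that these inequalities hold. Given $\mathcal G_k$, the event that no new box is hit during $(s,t]$ is independent of $A$, and has probability $e^{-(t-s)M(s)}\ge e^{-2\delta L_k}$. On it, $K_1(t)=A$ and $M(t)=M(s)$. So Lemma 2.4 applies with
$$E_k=\{K_1(\tau_k)\le e^{-\delta/4}\tau_kM(\tau_k)\},\qquad a_k=\tfrac12e^{-2\delta L_k},$$
and (1.4) follows.

### 6.4. Necessity for an arbitrary estimator

Assume (iii). Let the $\xi_j$ be independent fair bits. Given these, let balls arrive at rate $p_j$ in box $j$ and at rate $\xi_jp_j$ in box $j^*$. The successive labels then form a sample from the corresponding $q\in\mathcal D(p)$, and the number $N(t)$ of balls satisfies $N(t)/t\to Z$.

Let $M^+(t)$ be the total rate of the boxes that are empty at time $t$. It equals $Z$ times the missing mass, and $\mathbb EM^+(t)=\frac32m(t)$. The variable $\widehat M(t):=\widehat M_{N(t)}N(t)/t$ depends only on the arrivals up to time $t$. Averaging over $(\xi_j)$ gives
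$$\widehat M(t)/M^+(t)\to1\tag{6.5}$$
in probability, or almost surely in the strong form.

**A perturbation.** Fix $s<t$. By the *configuration* we mean the bits $\xi_j$ together with all arrivals up to time $t$. A twin $j^*$ is *absent* if $\xi_j=0$. It is *hidden* if $\xi_j=1$ and it is empty at time $t$, which has probability $\frac12e^{-tp_j}$.

Independently turn each absent twin $j^*$ into a hidden one with probability $e^{-sp_j}-e^{-tp_j}$. This leaves the arrivals, and hence $\widehat M$, unchanged on $[0,t]$. It increases $M^+$ throughout $[0,t]$ by the total rate $R$ of the converted twins. We have
$$\mathbb ER=\tfrac12\big(m(s)-m(t)\big),\qquad\operatorname{Var}R\le-m'(s)=m(s)^2/L(s).\tag{6.6}$$

Let $\mathbb Q$ be the law of the perturbed configuration. Both $\mathbb P$ and $\mathbb Q$ are products over the boxes. The density of the factor belonging to $j^*$ is $e^{(t-s)p_j}$ if that twin is hidden, and at most $1$ otherwise. So $d\mathbb Q/d\mathbb P\le e^{(t-s)M^+(t)}$. For any event $B$ determined by the configuration and any $y>0$, this gives
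$$\mathbb Q\big(B\cap\{M^+(t)\le ym(t)\}\big)\le e^{y(t-s)m(t)}\,\mathbb P(B).\tag{6.7}$$

*Weak form.* Suppose that $L(t)\not\to\infty$. By (6.3), $\liminf L_k<\infty$. Also $\limsup L_k>0$: otherwise (6.3) and (6.1) would give $(1/m)'\to\infty$ and $\Phi_1(t)\to0$, whereas $\Phi_1(1/p_j)\ge1/e$.

Choose $0<c<\limsup L_k$. Either $L_k\ge c$ for all large $k$, or the sequence crosses the level $c$ downwards infinitely often. In both cases there is a constant $C$ such that, for infinitely many $k$,
$$L_{k-1}\ge c,\qquad L_k\le C.$$
Along these $k$ take $s=\tau_{k-1}$ and $t=\tau_k$. Then $(t-s)m(t)\le C$ by (6.2), and $M^+(t)$ has mean $2m(t)$ under $\mathbb Q$. Hence (6.7) gives $\mathbb Q(B)\le e^{Cy}\mathbb P(B)+2/y$ for every $y>0$.

So (6.5) holds in probability for the perturbed configuration as well, that is, $\widehat M(t)/(M^+(t)+R)\to1$. Comparing with (6.5), we get $R/M^+(t)\to0$, and therefore $R/m(t)\to0$, in probability. But by (6.6), $R/m(t)$ has mean $1/2$ and variance at most $4/c$. This contradiction proves (iv).

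*Strong form.* Let (6.5) hold almost surely. We already know that $L\to\infty$. Since $\operatorname{Var}M^+(t)\le-2m'(t)$, we have $M^+(t)/m(t)\to3/2$ in probability.

Fix $0<\delta<1/2$, and let
$$e_l=\big|\log\big(\widehat M(\tau_l)/M^+(\tau_l)\big)\big|,$$
with $e_l=\infty$ if $\widehat M(\tau_l)\le0$. Choose $k_0$ so that, with probability at least $3/4$, we have $e_l\le\delta/100$ for all $l\ge k_0$. Let $F$ be the least $l\ge k_0$ with $e_l>\delta/10$, and $F=\infty$ if there is none.

Apply the perturbation with $t=\tau_k$ and $m(s)=(1+\delta)m(t)$. By (6.6), $R/m(t)\to\delta/2$ in probability as $k\to\infty$. Consequently, in probability,
$$\frac R{M^+(\tau_k)}\to\frac\delta3,\qquad\max_{l\le k-3}\frac R{M^+(\tau_l)}=\frac R{M^+(\tau_{k-3})}\to\frac\delta{24}.$$
With probability tending to one, the perturbation thus increases $\log M^+(\tau_k)$ by at least $\delta/4$, and increases each $\log M^+(\tau_l)$ with $l\le k-3$ by at most $\delta/20$.

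So for large $k$, with probability at least $1/2$, the perturbed configuration has $k-2\le F\le k$ and $M^+(t)\le2m(t)$. The event $\{k-2\le F\le k\}$ is determined by the configuration, and $(t-s)m(t)\le\delta L_k$ by (6.2). From (6.7),
$$\mathbb P\{k-2\le F\le k\}\ge\tfrac12e^{-2\delta L_k}.$$
The sum of the left sides over $k$ is at most $3$. Since $\delta$ is arbitrary, (1.4) holds. This proves Theorem 1.4, and Corollary 1.5 follows at once. ∎

**Example 6.1.** Take the frequencies of [5, Example 4.4]: for each $i\ge0$ there are $k_i=2^{2^i}$ boxes of frequency $1/k_{i+1}$. (Normalization only rescales time.) It is shown there that $\Phi_1(t)\to\infty$.

At time $t=k_{i+1}\log k_i$, block $i$ contributes $\log k_i$ to $\Phi_1(t)$ and $\log^2k_i$ to $2\Phi_2(t)$. The later blocks contribute at most $t\sum_{l>i}1/k_l\sim\log k_i$ to $\Phi_1(t)$, and the earlier blocks contribute $o(1)$. Hence $L(t)\le4+o(1)$ along these times.

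Thus $K_n$ and $K_{n,1}$ are asymptotically normal, but the Good–Turing estimator is inconsistent. Every $q\in\mathcal D(p)$ also has a divergent mean number of singletons. So by Theorem 1.4, no estimator is consistent for all distributions with $\Phi_{n,1}\to\infty$.
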